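# On the Capacity of Low-Pass Optical Intensity Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the high-power capacity of the optical intensity channel whose nonnegative input passes through a low-pass filter before Gaussian noise is added. In discrete time the answer is explicit for every ratio of bandwidth to symbol rate and every ratio of average to peak power. It is Shannon's formula with a certain equivalent electrical power, and that formula is a lower bound at all powers. When the filter passes all frequencies, the asymptotes of Lapidoth, Moser and Wigger are recovered.

In continuous time, with average power $\mathcal E$ and peak power $A>2\mathcal E$, the equivalent power is $(A/\pi)^2\sin^2(\pi\mathcal E/A)$. Without a peak constraint it is exactly $\mathcal E^2$. The same values hold for filters with exponential or Gaussian roll-off.

## I. Introduction

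In an intensity-modulated link the transmitted signal is nonnegative, and its mean and its maximum are both limited. Lapidoth, Moser and Wigger [1] found the exact high-power capacity under these constraints when successive symbols do not interfere. An emitter can usually be driven faster than the link responds, however. The constraints then apply to the fast driving signal, while the receiver sees only its low frequencies. We determine what this freedom is worth.

We first consider the discrete-time channel
$$
Y_j=(h*x)_j+Z_j,\qquad j\in\mathbb Z, \tag{1}
$$
where the $Z_j$ are IID $\mathcal N(0,\sigma^2)$. The filter is real, with frequency response $H(\theta)$. For some $0<\nu<1$, the gain $|H|$ is continuous and positive on $[-\pi\nu,\pi\nu]$ and vanishes on the rest of $[-\pi,\pi]$. Thus the symbol rate is $1/\nu$ times the Nyquist rate. We write $H_{\min}$ for the minimum and $G$ for the geometric mean of $|H|$ over the passband.

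A codeword of length $T$ vanishes outside $\{1,\dots,T\}$ and satisfies
$$
0\le x_j\le A,\qquad \frac1T\sum_j x_j\le\mathcal E . \tag{2}
$$
Here $0<\mathcal E\le A$, and we put $\alpha=\mathcal E/A$. The value $A=\infty$ is allowed. The decoder observes the whole output. The capacity $C$ is the supremum of the rates, in nats per symbol, at which the average error probability can be made to vanish.

Earlier work leaves the high-power constant of this channel open. Hranilovic and Kschischang [2] and Zhou and Zhang [3] bounded the capacity when the transmitted signal must itself be bandlimited, so their inputs do not use the stopband. You and Kahn [4] obtained upper bounds for subcarrier modulation from the volume of the trigonometric moment space. Continuous-time filtered channels with only a peak constraint were studied in [5] and recently in [6].

The closest results concern channels with more inputs than outputs [7], [8]. They express the high-power capacity of a fixed $N\times M$ channel matrix through a sum of $\binom MN$ determinants. For (1), both $M$ and $N$ grow with the block length. One must therefore evaluate exponentially many terms, and the converse must be uniform in the dimension. We do both, and then let the symbol rate tend to infinity to solve the average-limited channel in continuous time.

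The evaluation combines two classical tools. The first is the tiling of a zonotope by parallelotopes [9], which is also used in [8]. The second is de Bruijn's Pfaffian summation [11], which applies because the relevant determinants all have the same sign; compare Schoenberg's volume formula for convex curves [10]. As in [1], the lower bound uses the entropy power inequality. For the upper bound we spend a small rate on describing the large noise samples, and absorb the remaining noise into a slightly larger input constraint.

Section II states the results and Section III proves them.

## II. Results

The results rest on one exact integral. Let $N=2n+1\le M$ and $\theta_k=2\pi k/M$. Let $V$ be the $N\times M$ matrix with columns
$$
v_j=M^{-1/2}\big(1,\sqrt2\cos j\theta_1,\sqrt2\sin j\theta_1,\dots,\sqrt2\cos j\theta_n,\sqrt2\sin j\theta_n\big)^{\mathsf T}.
$$
Its rows are orthonormal, and $c=Vx$ lists the low-frequency Fourier coefficients of $x$. The total power $s(c)=\sum_jx_j=\sqrt M c_0$ is a function of $c$.

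**Lemma 1.** *Let $\lambda>0$ and $w=e^{-\lambda A}$, with $w=0$ if $A=\infty$. Then*
$$
\int_{V[0,A]^M}e^{-\lambda s(c)}\,dc=\Big(\frac{1-w}{\lambda}\Big)^{N}\frac{1-w^M}{(1-w)\sqrt M}\prod_{k=1}^n\frac{2\sin\theta_k}{1-2w\cos\theta_k+w^2}. \tag{3}
$$

Accordingly, define
$$
F(\lambda)=\log\frac{1-w}{\lambda}+\frac1{2\pi\nu}\int_0^{\pi\nu}\log\frac{2\sin\theta}{1-2w\cos\theta+w^2}\,d\theta, \tag{4}
$$
$$
\Psi=\inf_{\lambda>0}\Big\{F(\lambda)+\frac{\lambda\mathcal E}{\nu}\Big\},\qquad P_\nu=\frac{\nu}{2\pi e}\,e^{2\Psi}. \tag{5}
$$
We call $P_\nu$ the *equivalent power*. For $d>0$, let $\mathsf H(d)$ be the entropy of the integer nearest to an $\mathcal N(0,1/(4d^2))$ variable.

**Theorem 1.** *For all $A$, $\mathcal E$ and $\sigma$, and every $\Delta>0$,*
$$
C\ge\frac\nu2\log\Big(1+\frac{G^2P_\nu}{\nu\sigma^2}\Big), \tag{6}
$$
$$
C\le\frac\nu2\log\frac{G^2P_\nu}{\nu\sigma^2}+\nu\log\Big(1+\frac{2\Delta}{\mathcal E}\Big)+\mathsf H\Big(\frac{\Delta H_{\min}}{\sigma}\Big). \tag{7}
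$$
*For fixed $H$ and $\alpha$, the choice $\Delta=(\sigma/H_{\min})\sqrt{2\log(\mathcal E/\sigma)}$ makes (7) exceed (6) by at most $O\big((\sigma/\mathcal E)\sqrt{\log(\mathcal E/\sigma)}\big)$ as $\mathcal E/\sigma\to\infty$.*

We now evaluate the common asymptote in the three regimes distinguished in [1]. For finite $A$ put
$$
\chi(\alpha,\nu)=\lim_{A\to\infty}\Big\{C-\nu\log\frac{GA}{\sigma}\Big\},\qquad \mathcal E=\alpha A .
$$

### A. Active Average- and Peak-Power Constraints

**Theorem 2.** *If $0<\alpha<\frac12$, then*
$$
\chi(\alpha,\nu)=\alpha\mu+\nu\log\frac{2\sinh(\mu/2)}{\mu}+\frac1{2\pi}\int_0^{\pi\nu}\log\frac{\sin\theta}{\cosh\mu-\cos\theta}\,d\theta-\frac\nu2\log2\pi e,
$$
*where $\mu>0$ is the unique solution of*
$$
\alpha=\frac1\pi\arctan\Big(\coth\frac\mu2\,\tan\frac{\pi\nu}2\Big)+\nu\Big(\frac1\mu-\frac12\coth\frac\mu2\Big). \tag{8}
$$

As $\nu\uparrow1$, (8) becomes $\alpha=1/\mu-1/(e^\mu-1)$, and $\chi$ becomes the constant of [1].

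The proof of Lemma 1 also identifies an input whose low frequencies have maximal entropy. A fraction $\nu$ of its symbols are drawn independently from the truncated exponential law. The runs between these symbols are held alternately at $0$ and at $A$.

### B. Inactive Average-Power Constraint

**Theorem 3.** *If $\frac12\le\alpha\le1$, then*
$$
\chi(\alpha,\nu)=\frac1{2\pi}\int_0^{\pi\nu}\log\cot\frac\theta2\,d\theta-\frac\nu2\log2\pi e .
$$

### C. No Peak-Power Constraint

**Theorem 4.** *If $A=\infty$, then $C-\frac\nu2\log\frac{G^2P_\nu}{\nu\sigma^2}\to0$ as $\mathcal E\to\infty$, where*
$$
P_\nu=\mathcal E^2\exp\Big(\frac1{\pi\nu}\int_0^{\pi\nu}\log\frac{\sin\theta}{\theta}\,d\theta\Big). \tag{9}
$$

For a given physical bandwidth and noise density, the in-band noise power $\nu\sigma^2$ is fixed. Hence $P_\nu$ measures the benefit of faster signaling.

| Symbol rate / Nyquist rate | $1$ (as in [1]) | $2$ | $4$ | $\infty$ |
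|---|---|---|---|---|
| $P_\nu/\mathcal E^2$ | $e/2\pi\approx0.433$ | $e/\pi\approx0.865$ | $0.966$ | $1$ |

### D. The Average-Limited Channel in Continuous Time

Now let $Y(t)=(h*x)(t)+Z(t)$, where $Z$ is white Gaussian noise of two-sided density $N_0/2$. Codewords are supported on $[0,T]$ and satisfy $0\le x\le A$ and $\int x\le\mathcal ET$. Rates are in nats per second. Assume $\alpha<\frac12$, with $\alpha=0$ standing for $A=\infty$, and define
$$
P_0=\frac{A^2}{\pi^2}\sin^2\frac{\pi\mathcal E}{A},\qquad P_0=\mathcal E^2\ \text{ if }A=\infty. \tag{10}
$$

**Theorem 5.** *Let $|H(f)|$ be continuous and positive on $[-W,W]$, with minimum $H_{\min}$ and geometric mean $G$ there, and zero elsewhere. Then*
$$
W\log\Big(1+\frac{G^2P_0}{N_0W}\Big)\le C\le W\log\frac{G^2P_0}{N_0W}+W\,\Gamma_\alpha\Big(\frac{\mathcal E^2H_{\min}^2}{N_0W}\Big), \tag{11}
$$
*where the function $\Gamma_\alpha$ depends only on $\alpha$, and $\Gamma_\alpha(\rho)\to0$ as $\rho\to\infty$.*

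In particular, for the ideal filter and no peak constraint,
$$
C=W\log\Big(1+\frac{\mathcal E^2}{N_0W}\Big)+o(1)\qquad(\mathcal E\to\infty).
$$
An optical transmitter of mean intensity $\mathcal E$ is thus asymptotically as good as an electrical transmitter of power $\mathcal E^2$. A nonnegative signal that is itself bandlimited has nonnegative Nyquist samples, so by [1] its equivalent power is at most $e\mathcal E^2/2\pi$. Using the stopband gains at least $3.64$ dB over every such signal.

The value (10) does not depend on the filter having a sharp cutoff.

**Theorem 6.** *Let $|H|$ be continuous, positive and strictly decreasing on $[0,\infty)$. Suppose that $|H(tf)|/|H(f)|\to0$ as $f\to\infty$ for every $t>1$. Define $B$ by $P_0|H(B)|^2=N_0B$. Then, as $N_0\downarrow0$,*
$$
C=\int_0^B\log\frac{P_0|H(f)|^2}{N_0B}\,df+o(B). \tag{12}
$$

This covers $|H(f)|=e^{-a|f|^b}$ for all $a,b>0$. Multiplying $P_0$ by $t$ in the integrand adds $B\log t$, so (12) determines the equivalent power up to a factor $1+o(1)$.

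Our bounds meet only at high power. We do not determine the constant for bandpass filters, for filters with power-law decay, or for the strictly bandlimited transmitter of [2], [3].

## III. Derivation

### A. Proof of Lemma 1

We may assume $A<\infty$, since the other case follows by monotone convergence.

*Tiling.* Let $v(t)$ denote $v_j$ with $j$ replaced by a real $t$. Take nodes $1\le t_1<\dots<t_N\le M$. A nonzero trigonometric polynomial of degree at most $n$ has at most $2n$ zeros per period, so the vectors $v(t_i)$ are independent. Hence there is a unique $a$ such that $q(t)=t-\langle a,v(t)\rangle$ vanishes at the nodes.

The derivative $q'$ is a nonzero trigonometric polynomial of degree at most $n$. By Rolle's theorem, the nodes are the only zeros of $q$ in $[1,M]$, and they are simple. The set of node tuples is connected. Therefore neither the sign of $\det(v(t_1),\dots,v(t_N))$ nor that of $q'(t_N)$ depends on the nodes. Fix $\eta=\pm1$ with $\eta q'(t_N)<0$.

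For a set $I\subset\{1,\dots,M\}$, call $j\notin I$ *on* if an odd number of elements of $I$ precede it, and *off* otherwise. If $I$ is a set of $N$ nodes, then $\eta q(j)$ is negative at the on indices and positive at the off indices. Let $\mathcal T_I$ be the image under $V$ of the vectors that equal $A$ at the on indices, equal $0$ at the off indices, and lie in $(0,A)$ on $I$.

Given $c$, minimize $\eta\sum_jjx_j$ subject to $Vx=c$ and $x\in[0,A]^M$. On the feasible set, this objective differs from $\eta\sum_jq(j)x_j$ by a constant. If $c\in\mathcal T_I$, the vector just described is therefore the unique minimizer. So the sets $\mathcal T_I$ are disjoint.

Conversely, a minimizing vertex has at most $N$ coordinates in $(0,A)$. For almost every $c\in V[0,A]^M$ it has exactly $N$, forming a set $I$. Complementary slackness gives a multiplier whose reduced costs vanish on $I$. These reduced costs must be $\eta q(j)$, and so $c\in\mathcal T_I$.

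Integrating over each tile, the left side of (3) equals
$$
\Big(\frac{1-w}{\lambda}\Big)^N\,\Big|\sum_{|I|=N}w^{\mathrm{on}(I)}\det V_I\Big|, \tag{13}
$$
where $\mathrm{on}(I)$ counts the on indices. The absolute value may stand outside the sum because all the determinants have the same sign.

*Summation.* We work in the exterior algebra of $\mathbb R^N$, and write $v_I$ for the ordered wedge product of the $v_i$, $i\in I$. Sum $w^{\mathrm{on}(I)}v_I$ over $I\subset\{1,\dots,j\}$, counting only the on indices up to $j$. Let $E_j$ and $O_j$ be the parts of this sum with $|I|$ even and odd. Then $E_0=1$, $O_0=0$, and
$$
E_j=E_{j-1}+O_{j-1}\wedge v_j,\qquad O_j=wO_{j-1}+E_{j-1}\wedge v_j .
$$
Put $u_0=0$, $B_0=0$, $u_j=wu_{j-1}+v_j$ and $B_j=B_{j-1}+u_{j-1}\wedge v_j$. Since $u\wedge u=0$ for every vector $u$, induction gives
$$
E_j=\exp B_j,\qquad O_j=(\exp B_j)\wedge u_j .
$$
The sum in (13) is the coefficient of the top-degree part of $O_M$.

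Extend $v_j$ periodically and set
$$
\tilde B=\sum_{i=1}^M\sum_{d\ge1}w^{d-1}v_i\wedge v_{i+d}=B_M+u_M\wedge\sum_{l>M}w^{l-M-1}v_l .
$$
The last term is annihilated by wedging with $u_M$. Hence $O_M=(\exp\tilde B)\wedge u_M$.

Shifting the index by $d$ fixes the constant coordinate and rotates the $k$th cosine–sine plane through the angle $d\theta_k$. Let $e_k,e_k'$ be the coordinate vectors of that plane. Since $\sum_iv_iv_i^{\mathsf T}$ is the identity,
$$
\tilde B=\sum_{k=1}^n\Big(\sum_{d\ge1}2w^{d-1}\sin d\theta_k\Big)e_k\wedge e_k'=\sum_{k=1}^n\frac{2\sin\theta_k}{1-2w\cos\theta_k+w^2}\,e_k\wedge e_k' .
$$
The top coefficient of $O_M$ is the product of these $n$ coefficients and the constant coordinate of $u_M$. That coordinate is $(1-w^M)/((1-w)\sqrt M)$, which proves (3). ∎

### B. The Volume Exponent

Let $K(A,\mathcal E)\subset\mathbb R^N$ be the image under $V$ of the vectors that satisfy (2) with $T=M$. It is a convex body.

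For finite $A$, put $\mu=\lambda A$. Then (4) reads
$$
F=\log A+\log\frac{2\sinh(\mu/2)}\mu+\frac1{2\pi\nu}\int_0^{\pi\nu}\log\frac{\sin\theta}{\cosh\mu-\cos\theta}\,d\theta . \tag{14}
$$
Let $m(\lambda)=-\nu F'(\lambda)$. Using
$$
\int_0^{\phi}\frac{\sinh\mu}{\cosh\mu-\cos\theta}\,d\theta=2\arctan\Big(\coth\frac\mu2\tan\frac\phi2\Big),
$$
we find that $m(\lambda)/A$ is the right side of (8). Both terms there are strictly decreasing in $\mu$, and their sum goes from $\frac12$ to $0$. For $A=\infty$ we have $m(\lambda)=\nu/\lambda$.

The infimum in (5) is therefore attained where $m(\lambda)=\mathcal E$, unless $\alpha\ge\frac12$, in which case it is approached as $\lambda\downarrow0$. Substitution gives the constants of Theorems 2–4, so these theorems follow from Theorem 1. The resulting formulas also show that $\Psi$ is continuous in $\nu$.

**Lemma 2.** *If $M\to\infty$ and $N/M\to\nu$, then $N^{-1}\log\operatorname{vol}K(A,\mathcal E)\to\Psi$.*

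*Proof.* Write $\mathcal Z(\lambda)$ for the integral (3). By convergence of Riemann sums, $N^{-1}\log\mathcal Z(\lambda)\to F(\lambda)$; the logarithmic singularity at $\theta=0$ is monotone and integrable. Since $\operatorname{vol}K\le e^{\lambda M\mathcal E}\mathcal Z(\lambda)$, the upper limit is at most $\Psi$.

For the lower limit, take $\lambda$ with $m=m(\lambda)<\mathcal E$, and draw $c$ from the density $e^{-\lambda s}/\mathcal Z(\lambda)$. For $|t|<\lambda$,
$$
M^{-1}\log\mathbb E\,e^{ts}\to\nu\big(F(\lambda-t)-F(\lambda)\big).
$$
The limit has derivative $m$ at $t=0$, so Chernoff's bound gives $s/M\to m$ in probability. For $0<\epsilon<\mathcal E-m$ and large $M$, it follows that
$$
\operatorname{vol}K\ge\tfrac12\mathcal Z(\lambda)e^{\lambda M(m-\epsilon)} .
$$
Hence the lower limit is at least $F(\lambda)+\lambda m/\nu\ge\Psi-\lambda(\mathcal E-m)/\nu$. Now decrease $\lambda$ to the infimum of its admissible values. Either $m\to\mathcal E$ or $\lambda\to0$, and in both cases the last term vanishes. ∎

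### C. The Lower Bound (6)

Fix an even, nonnegative Schwartz function $\kappa$ with integral one whose Fourier transform $\hat\kappa(f)$ vanishes for $|f|\ge\frac12$. Write $\kappa_b(t)=b\kappa(bt)$.

Fix small $\delta,\epsilon>0$. Take $T=M$ and $n=\lfloor(\pi\nu-\delta)M/2\pi\rfloor$, and define the window
$$
\omega_j=\int_{-\sqrt M}^{M+\sqrt M}\kappa_{\delta/\pi}(j-t)\,dt .
$$
Its spectrum lies in $[-\delta,\delta]$, and $0\le\omega_j\le1$. Poisson summation gives $\sum_j\omega_j=M+2\sqrt M$. For large $M$ we have $\omega_j\ge1-\epsilon$ on $\{1,\dots,M\}$.

To send a point $c\in(1-\epsilon)K(A,\mathcal E)$, choose $u$ with $Vu=c$ that satisfies (2) for $(1-\epsilon)A$ and $(1-\epsilon)\mathcal E$. Transmit $x_j=u_j/\omega_j$, which satisfies (2).

Let $e$ be a row of $V$ of frequency $\theta_k$, extended periodically. The spectrum of $\omega e$ lies within $\delta$ of $\pm\theta_k$, and hence in the passband. The receiver correlates $Y$ with the sequence whose transform is $\widehat{\omega e}/\bar H$. The signal part of the result is $\langle x,\omega e\rangle$, which is the corresponding coordinate of $c$. The noise variance is at most
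$$
\sigma^2\|\omega e\|^2\Big/\min_{|\theta-\theta_k|\le\delta}|H(\theta)|^2 .
$$

The receiver thus obtains $c+Z'$, where $Z'$ is Gaussian with nonsingular covariance. For each cosine–sine pair, the two values of $\|\omega e\|^2$ sum to at most $2+4/\sqrt M$. Hadamard's inequality and the arithmetic–geometric mean inequality give the differential entropy bound
$$
\mathsf h(Z')\le\frac N2\log\frac{2\pi e\sigma^2}{G_\delta^2}+o(N),
$$
where $G_\delta\to G$ as $\delta\to0$.

Let $U$ be uniform on $(1-\epsilon)K(A,\mathcal E)$. The entropy power inequality yields
$$
I(U;U+Z')\ge\frac N2\log\Big(1+e^{\frac2N(\mathsf h(U)-\mathsf h(Z'))}\Big). \tag{15}
$$

It remains to turn (15) into a code. Bobkov and Madiman [12] proved that $\operatorname{Var}\log p(Y)\le c_1N$, with a universal constant $c_1$, whenever $Y\in\mathbb R^N$ has a log-concave density $p$. Both $Z'$ and $U+Z'$ are log-concave. The information density $i$ therefore has variance $O(N)$.

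Shannon's random-coding bound [13] gives a code with $L$ words and error probability at most $\Pr[i\le\log L+\gamma]+e^{-\gamma}$. Taking $\gamma=\sqrt M$ and using Chebyshev's inequality, every rate below $\liminf I(U;U+Z')/M$ is achievable. Apply Lemma 2 to $\mathsf h(U)$ in (15), and let $\delta,\epsilon\to0$. This gives (6). ∎

### D. The Upper Bound (7)

Let $J=\limsup_T T^{-1}\sup I(X;Y)$, where the supremum is over random inputs that take finitely many admissible values. Fano's inequality gives $C\le J$, and we bound $J$.

**Lemma 3.** *Let two finite families of Hilbert-space signals satisfy $\|s(x)-\Lambda s'(x)\|\le\epsilon$ for all $x$, where $\Lambda$ is a linear contraction. In white noise of level $\sigma^2$, the least error probability for $s'$ exceeds that for $s$ by at most $\epsilon/\sigma$. Moreover, for $\sigma'<\sigma$ and standard white noise $Z$,*
$$
I(X;s(X)+\sigma Z)\le I(X;s'(X)+\sigma'Z)+\frac{\epsilon^2}{2(\sigma^2-\sigma'^2)} .
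$$

*Proof.* From $s'+\sigma Z$ one can simulate $\Lambda s'+\sigma Z$, by applying $\Lambda$ and adding independent noise. The result is within total variation $\epsilon/\sigma$ of $s+\sigma Z$. For the second claim, write $s+\sigma Z$ as the sum of $\Lambda s'$ and $s-\Lambda s'$, observed in independent noises of levels $\sigma'^2$ and $\sigma^2-\sigma'^2$. Reveal both observations, and bound the information in the second by its energy. ∎

*Reduction to Fourier coefficients.* Fix a small $\delta>0$ and put $M=\lceil(1+\delta)T\rceil$. Let $\omega_j=\phi(j/T)$, where $\phi$ is smooth, takes values in $[0,1]$, equals one on $[0,1]$, and is supported in $(-\delta/2,1+\delta/2)$. Four summations by parts give $|\hat\omega(\theta)|=O(T^{-3})$ for $\delta\le|\theta|\le\pi$.

A codeword $x$ equals $\omega$ times its $M$-periodic extension. Hence
$$
\hat x(\theta)=\sum_{l\bmod M}\gamma_l\,\hat\omega(\theta-\theta_l),
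$$
where the Fourier coefficients $\gamma_l$ of that extension satisfy $|\gamma_l|\le\mathcal E$.

Let $S$ be a symmetric set of frequencies. On $S$, the terms with $\operatorname{dist}(\theta_l,S)>\delta$ contribute $O(T^{-2})$, uniformly over codewords. Let $\Pi_Sx$ be the vector of the remaining coefficients in the orthonormal real Fourier basis. Multiplication by $\omega$ is a contraction from $\ell^2$ of one period to $\ell^2(\mathbb Z)$. So, up to an error of norm $O(T^{-2})$, the part of $x$ with spectrum in $S$ is the image of $\Pi_Sx$ under a fixed contraction.

Partition $[0,\pi\nu]$ into finitely many intervals, symmetrize them to sets $S_i$, and put $g_i=\sup_{S_i}|H|$. The previous paragraph shows that Lemma 3 applies with $s=h*x$ and $s'=(g_i\Pi_{S_i}x)_i$.

Observing $s'$ in white noise is equivalent to observing $DVx$, where $n=\lfloor(\pi\nu+\delta)M/2\pi\rfloor$ and $D$ is diagonal. The squared entry of $D$ at frequency $\theta_k$ is the sum of those $g_i^2$ with $\operatorname{dist}(\theta_k,S_i)\le\delta$. All entries of $D$ are at least $H_{\min}$. Moreover, $N^{-1}\log\det D\to\log G$ if we first let $T\to\infty$, then let $\delta\to0$, and then refine the partition.

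Put $\tau=\sigma'/H_{\min}$. Adding independent noise cannot decrease differential entropy, so
$$
I(X;Y)\le\mathsf h(VX+\tau Z)+\log\det D-\frac N2\log2\pi e\sigma'^2+o(1). \tag{16}
$$

*Absorbing the noise.* The rows of $V$ are orthonormal. We may therefore write $\tau Z=V\tilde Z$, where $\tilde Z$ has $M$ IID $\mathcal N(0,\tau^2)$ entries. Round each entry to the nearest multiple of $2\Delta$, so that $\tilde Z=2\Delta Q+R$ with $Q\in\mathbb Z^M$ and $|R_j|\le\Delta$.

Up to a shift determined by $Q$, the vector $VX+\tau Z$ equals $V(X+R+\Delta\mathbf 1)$. This last vector lies in
$$
K(A+2\Delta,\mathcal E+2\Delta)\subset\Big(1+\frac{2\Delta}{\mathcal E}\Big)K(A,\mathcal E),
$$
where we used $\mathcal E\le A$. Conditioning on $Q$ lowers the entropy by at most the entropy of $Q$. Therefore
$$
\mathsf h(VX+\tau Z)\le M\,\mathsf H(\Delta/\tau)+N\log\Big(1+\frac{2\Delta}{\mathcal E}\Big)+\log\operatorname{vol}K(A,\mathcal E).
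$$

Insert this into (16), divide by $T$, and apply Lemma 2. Take the limits in the order stated above, and finally let $\sigma'\uparrow\sigma$. This proves (7), with $J$ in place of $C$. The last assertion of Theorem 1 follows from $\mathsf H(d)=O(de^{-d^2/2})$ as $d\to\infty$. ∎

### E. Proof of Theorem 5

We first show that $P_\nu\to P_0$ as $\nu\downarrow0$. For $A=\infty$ this is clear from (9). Otherwise, substitute $\mu=\pi\nu t$ and $\theta=\pi\nu u$ in (14). For each $t>0$,
$$
F+\frac{\lambda\mathcal E}{\nu}+\frac12\log\frac\nu{2\pi e}\;\longrightarrow\;\log\frac A\pi+\pi\alpha t-\frac12\log(1+t^2)-t\arctan\frac1t .
$$
The limit has derivative $\pi\alpha-\arctan(1/t)$. Its unique minimum is at $t=\cot\pi\alpha$ and equals $\log\big((A/\pi)\sin\pi\alpha\big)$. The functions on the left are convex in $t$, so their infima $\frac12\log P_\nu$ converge to this value.

Next, fix a small $\nu$, and put $R=2W/\nu$ and $k_\nu=\min_{|f|\le\nu/2}\hat\kappa(f)$. Note that $k_\nu\to1$ as $\nu\to0$. We compare the channel with the discrete-time channel whose response is $H(R\theta/2\pi)$. Poisson summation gives $\sum_j\kappa_R(t-j/R)=R$ for every $t$.

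Given a discrete codeword $u$, set $x(t)=R^{-1}\sum_ju_j\kappa_R(t-j/R)$. This preserves the peak constraint and the average power. On the passband,
$$
\hat x(f)=R^{-1}\hat\kappa(f/R)\,\hat u(2\pi f/R).
$$
So the continuous-time output is at least as informative as the discrete-time output with $\sigma^2=RN_0/(2k_\nu^2)$, in the sense of Lemma 3.

Conversely, given a waveform $x$, set $u_j=(\kappa_R*x)(j/R)$. This also preserves the constraints. There is no aliasing, and on the passband $\hat u(2\pi f/R)=R\hat\kappa(f/R)\hat x(f)$. So the discrete-time output with $\sigma^2=k_\nu^2RN_0/2$ is at least as informative as the continuous-time output.

In both constructions we truncate the new signal at distance $\sqrt T$ beyond the original block. Since $\kappa$ decays rapidly, this changes the noiseless output by $O(T^{-2})$ in norm, which is negligible by Lemma 3.

The first comparison and (6) give
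$$
C\ge W\log\Big(1+\frac{k_\nu^2G^2P_\nu}{N_0W}\Big).
$$
Letting $\nu\to0$ proves the lower bound in (11).

The second comparison and (7), with $\Delta=d\,\mathcal E$, prove the upper bound for $J$, and hence for $C$, with
$$
\Gamma_\alpha(\rho)=\inf_{\nu,d}\Big\{\Big|\log\frac{P_\nu}{k_\nu^2P_0}\Big|+2\log(1+2d)+\frac2\nu\,\mathsf H\Big(\frac{d\sqrt{\nu\rho}}{k_\nu}\Big)\Big\}.
$$
Here $d>0$, and $\nu$ ranges over values small enough that $k_\nu>0$. The ratio $P_\nu/P_0$ depends only on $\alpha$ and $\nu$. Choosing $\nu$ and $d$ small and then letting $\rho\to\infty$ shows that $\Gamma_\alpha(\rho)\to0$. ∎

### F. Proof of Theorem 6

We need a bound on the information carried by weak frequency bands.

**Lemma 4.** *For an ideal filter of gain $g$ and bandwidth $W\ge1$, and for $T\ge1$, every admissible input satisfies*
$$
I(X;Y)\le c\,T\big(g^2\mathcal E^2W^2/N_0\big)^{1/3},
$$
*where $c$ is an absolute constant.*

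*Proof.* Let $S\ge0$ be a scalar of mean $m>0$, observed in unit Gaussian noise. Describe $\lfloor S/b\rfloor$ separately. Its entropy is at most that of a geometric variable of mean $m/b$, which is at most $2\sqrt{m/b}$. The remainder has second moment at most $bm$. With $b=m^{-1/3}$ we obtain
$$
I(S;S+Z)\le2\sqrt{m/b}+bm/2=\tfrac52m^{2/3}.
$$

Fix $\nu$ with $k_\nu\ge\frac12$, and put $R=2W/\nu$ and $U_j=(\kappa_R*X)(j/R)$. As in Section III-E, the output is degraded with respect to the $U_j$ observed in IID noise of variance $\sigma^2=RN_0/(8g^2)$. Therefore
$$
I(X;Y)\le\tfrac52\sum_j(\mathbb EU_j/\sigma)^{2/3}.
$$
We have $\sum_j\mathbb EU_j\le\mathcal ERT$. By concavity, the indices with $j/R\in[-1,T+1]$ contribute $O(RT\mathcal E^{2/3})$ to $\sum_j(\mathbb EU_j)^{2/3}$. At distance $d\ge1$ from $[0,T]$ we have $U_j=O(\mathcal ETR^{-3}d^{-4})$, so the other indices contribute no more than that. Substituting the values of $R$ and $\sigma$ proves the lemma. ∎

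Put $b=|H(B)|$, and let $L=\int_0^B\log(|H|^2/b^2)\,df$, which is the integral in (12). Discarding the frequencies above $B$ and applying Theorem 5 gives $C\ge L$.

For the converse, fix $r>1$, and define $B_-<B<B_+$ by $|H(B_-)|=rb$ and $|H(B_+)|=b/r$. As $N_0\downarrow0$ we have $B\to\infty$, and the hypothesis on $H$ gives $B_\pm/B\to1$.

Let $H_0=\max\{|H|,rb\}$ on $[-B_+,B_+]$, and $H_0=0$ elsewhere. For $i\ge1$, let $H_i$ be the ideal filter of gain $|H(2^{i-1}B_+)|$ and bandwidth $2^iB_+$. Then $|H|^2\le\sum_{i\ge0}H_i^2$. The channel is thus degraded with respect to the channels $H_i$ with independent noises, and its mutual information is at most the sum of theirs.

We have $P_0\le\mathcal E^2$, and $B_+\le2B$ for small $N_0$. The upper bound in (11), which was proved for $J$, then shows that $H_0$ contributes a rate of at most
$$
L+(B_+-B_-)\log r^2+B_+\sup_{\rho\ge r^2/2}\Gamma_\alpha(\rho).
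$$
For small $N_0$, the gain of $H_i$ is at most $4^{1-i}b/r$. Since $b^2/N_0=B/P_0$, Lemma 4 bounds the total contribution of the channels with $i\ge1$ by
$$
c'B\Big(\frac{\mathcal E^2}{r^2P_0}\Big)^{1/3},
$$
where $c'$ is an absolute constant. Let $N_0\downarrow0$ and then $r\to\infty$. This gives $\limsup(C-L)/B\le0$, which proves (12). ∎

## References

[1] A. Lapidoth, S. M. Moser, and M. A. Wigger, "On the capacity of free-space optical intensity channels," arXiv:0805.0521, 2008; full version in *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[2] S. Hranilovic and F. R. Kschischang, "Capacity bounds for power- and band-limited optical intensity channels corrupted by Gaussian noise," *IEEE Trans. Inf. Theory*, vol. 50, 2004.

[3] J. Zhou and W. Zhang, "On the capacity of bandlimited optical intensity channels with Gaussian noise," arXiv:1702.03510, 2017.

[4] R. You and J. M. Kahn, "Upper-bounding the capacity of optical IM/DD channels with multiple-subcarrier modulation and fixed bias using trigonometric moment space method," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

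[5] L. H. Ozarow, A. D. Wyner, and J. Ziv, "Achievable rates for a constrained Gaussian channel," *IEEE Trans. Inf. Theory*, vol. 34, 1988.

[6] M. Mahvari, G. Kramer, and S. Shamai (Shitz), "Probabilistic temporal shaping for level-constrained signaling on bandlimited additive white Gaussian noise channels," arXiv:2608.08044, 2026.

[7] S. M. Moser, L. Wang, and M. Wigger, "Capacity results on multiple-input single-output wireless optical channels," arXiv:1710.09177, 2017.

[8] L. Li, S. M. Moser, L. Wang, and M. Wigger, "On the capacity of MIMO optical wireless channels," *IEEE Trans. Inf. Theory*, vol. 66, 2020.

[9] G. C. Shephard, "Combinatorial properties of associated zonotopes," *Canad. J. Math.*, vol. 26, 1974.

[10] I. J. Schoenberg, "An isoperimetric inequality for closed curves convex in even-dimensional Euclidean spaces," *Acta Math.*, vol. 91, 1954.

[11] N. G. de Bruijn, "On some multiple integrals involving determinants," *J. Indian Math. Soc.*, vol. 19, 1955.

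[12] S. Bobkov and M. Madiman, "Concentration of the information in data with log-concave distributions," *Ann. Probab.*, vol. 39, 2011.

[13] C. E. Shannon, "Certain results in coding theory for noisy channels," *Inform. Control*, vol. 1, 1957.
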